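\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\e}{\mathsf{e}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{A Short Proof that Low Complexity\\ Affine-Invariant Properties are Testable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharyya, Fischer and Lovett proved that a property of functions $f:\F_p^n\to[R]$ is testable with one-sided error whenever it is defined by induced affine constraints, possibly infinitely many, of complexity less than $p$. We give a short proof of their theorem.

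Like the earlier proofs, ours quotes the inverse theorem for the Gowers norms. It quotes nothing else from higher-order Fourier analysis, and it uses neither polynomial rank nor an energy increment argument. We expand a sequence of counterexamples in an orthonormal system of polynomial phases, and then repair one of the counterexamples using the density points of the resulting limit function.
\end{abstract}

\section{Introduction}

A property tester reads a few values of a function and must tell whether the function has a given property or is far from having it. Many algebraic properties, beginning with linearity \cite{BLR}, can be tested with a number of queries that does not depend on the size of the domain. Kaufman and Sudan \cite{KS} proposed to explain this through the symmetries of the properties. One of the main results in that direction is a theorem of Bhattacharyya, Fischer and Lovett \cite{BFL} on affine-invariant properties. The purpose of this paper is to prove it more simply.

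\subsection{Testability and Induced Affine Constraints}

Fix a prime $p$ and an integer $R\ge 2$. We write $\F=\F_p$ and call the members of $[R]$ \emph{colors}. The letters $U$, $V$ and $\Omega$ denote finite vector spaces over $\F$.

A function $f:V\to[R]$ is \emph{$\eps$-far} from a property if every $g:V\to[R]$ with the property differs from $f$ on more than an $\eps$ fraction of $V$. A \emph{one-sided tester} accepts every function with the property, and rejects every $\eps$-far function with probability at least $2/3$.

\begin{definition}[Induced affine constraints]
An \emph{induced affine constraint} $(A,\sigma)$ consists of colors $\sigma=(\sigma_1,\dots,\sigma_m)$ and distinct\footnote{A repeated form is either redundant or makes the constraint impossible to induce.} linear forms $A=(a_1,\dots,a_m)$ over $\F$ of the shape
\[
a_j(X_1,\dots,X_\ell)=X_1+c_{j,2}X_2+\dots+c_{j,\ell}X_\ell .
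\]
A function $f:V\to[R]$ \emph{induces} it at $x\in V^\ell$ if $f(a_j(x))=\sigma_j$ for all $j$. The \emph{density} $\tau_{A,\sigma}(f)$ is the fraction of $x\in V^\ell$ at which this happens. Given a collection $\cala$ of constraints, $f$ is \emph{$\cala$-free} if it induces none of them at any $x$.
\end{definition}

\begin{definition}[Complexity, \cite{GT10}]
The constraint has \emph{complexity at most $d$} if for each $j$, the forms other than $a_j$ can be split into $d+1$ possibly empty classes, none of which has $a_j$ in its linear span.
\end{definition}

\subsection{Main Result}

\begin{theorem}[Main theorem of \cite{BFL}]\label{thm:main}
Let $\cala$ be a finite or infinite collection of induced affine constraints, each of complexity less than $p$. For every $\eps\in(0,1)$, the $\cala$-freeness of functions $\F^n\to[R]$ has a one-sided tester whose number of queries $q_\cala(\eps)$ does not depend on $n$.
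\end{theorem}

As in \cite{BFL}, this follows from a removal statement. There are only countably many constraints, so we may fix an enumeration of $\cala$.

\begin{theorem}[Removal]\label{thm:removal}
For $\cala$ and $\eps$ as above there is an integer $N$ with the following property. If $f:V\to[R]$ is $\eps$-far from being $\cala$-free, then one of the first $N$ constraints of $\cala$ has density at least $1/N$ in $f$.
\end{theorem}

To deduce Theorem \ref{thm:main}, try each of the first $N$ constraints at $2N$ independent random tuples, and reject if $f$ induces the constraint in some trial. An $\cala$-free function is never rejected. An $\eps$-far function is accepted with probability at most $(1-1/N)^{2N}<1/3$.

\subsection{Overview of the Proof}

Suppose that $f_1,f_2,\dots$ are all $\eps$-far from being $\cala$-free, while the density of every constraint tends to $0$. Among the sequences of polynomials on their domains we choose a maximal family that is jointly pseudorandom. This choice is made once, and it does not depend on the values of the functions. Pseudorandomness makes the phases generated by the family orthonormal. Maximality makes them span all polynomial phases of degree less than $p$. We can therefore expand the sequence $(f_t)$ in a Fourier series, and the decomposition theorem comes from Bessel's inequality.

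The same Fourier coefficients define functions $\phi^{(1)},\dots,\phi^{(R)}$ on a product space $X$, which has one coordinate for each polynomial that is used. One should think of $\phi^{(i)}(\xi)$ as the frequency of color $i$ among the points where the polynomials take the values $\xi$. The limiting density of a constraint is an average of these frequencies along a random polynomial map into $X$.

Finally, we map the domain of a single $f_t$ into $X$, using finitely many of the polynomials and setting the other coordinates to random constants. A point keeps its color $i$ if it lands on a density point of $\{\phi^{(i)}>0\}$. Otherwise it receives a color for which this is true. Few points change, and a union bound shows that every constraint induced by the new function has positive limiting density. So the new function is $\cala$-free, which is a contradiction.

\subsection{Previous Work}

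Bhattacharyya, Grigorescu and Shapira \cite{BGS} treated complexity $1$ over $\F_2$. After \cite{BFL}, Theorem \ref{thm:main} was extended to any bounded complexity by Bhattacharyya, Fischer, Hatami, Hatami and Lovett \cite{BFHHL}, and to all linear-invariant subspace-hereditary properties by Tidor and Zhao \cite{TiZ}. We do not reprove these extensions. The proofs in \cite{BFL,BFHHL,TiZ} all follow the strong regularity method developed for graphs in \cite{AFKS,AS}. Besides the inverse theorem, they rely on versions of the theorem that biased polynomials have low rank \cite{GT09,KL}, on the regularization of polynomial factors, and on a coarse and a fine decomposition with interlocking parameters.

Our argument owes several ideas to earlier work.
\begin{itemize}
\item Lov\'asz and Szegedy \cite{LS} used graph limits to prove that hereditary graph properties are testable. Elek and Szegedy \cite{ES} derived hypergraph removal from ultraproducts and the Lebesgue density theorem. Our overall plan is modeled on these two papers.
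\item The space $X$ and the formula of Lemma \ref{lem:count} are essentially the limit object of Hatami, Hatami and Hirst \cite{HHH}, who construct it from a decomposition theorem with rank and the equidistribution theorem of \cite{BFHHL}. We give a direct construction. It also ties $X$ to polynomials on the original domains, which is what lets us repair $f_t$. Ultralimits appear in higher-order Fourier analysis in \cite{Sze,TZ12}, and in parameter estimation in \cite{Yos}.
\item Lemma \ref{lem:equi} is a form of the known equidistribution of high rank polynomials \cite{HL,BFHHL,KZ}. The sampling step in Lemma \ref{lem:span} is due to Bogdanov and Viola \cite{BV}, and Corollary \ref{cor:gvn} is due to Green and Tao \cite{GT10}. We include full proofs of all three.
\item Giving the extra coordinates the same values in all cells is the idea behind the subcell selection of \cite{BFL}.
\end{itemize}

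\subsection{Further research}

We argue by contradiction and so obtain no explicit bound on $q_\cala$. It would be interesting to have a finitary proof of similar length.

The bound on the complexity is needed only so that the inverse theorem supplies classical polynomials. This remains true for the $U^{p+1}$ norm \cite{BSST}, so our proof also covers complexity $p$. Higher complexity calls for non-classical polynomials, which we do not treat here.

\section{Map of the proof}

Section \ref{sec:tools} states the inverse theorem and proves one Cauchy--Schwarz inequality, which is then used twice. Subsection \ref{subsec:family} constructs the family of polynomials. Its two lemmas replace everything in \cite{BFL} that concerns rank and the consistency of cells. Subsection \ref{subsec:limit} proves our only decomposition theorem, which replaces the robustness framework and the strong and super decompositions. Section \ref{sec:count} counts constraints in the limit and repairs the function.

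Apart from the inverse theorem, we assume only textbook facts: Zorn's lemma, limits along an ultrafilter, Fourier series, and the martingale convergence theorem. From now on $d=p-1$.

\section{Tools of the Proof}\label{sec:tools}

\subsection{Norms and Polynomials}

Let $\e(a)=e^{2\pi i a/p}$ for $a\in\F$. For $u:V\to\C$ put $\Delta_hu(x)=u(x+h)\overline{u(x)}$. For $j\ge1$, the \emph{Gowers norm} of order $j$ is given by
\[
\|u\|_{U^j}^{2^j}=\E_{x,h_1,\dots,h_j\in V}\Delta_{h_1}\cdots\Delta_{h_j}u(x).
\]
Let $\Poly_j(V)$ be the space of polynomial functions $V\to\F$ of degree at most $j$, and put $\partial_hP(x)=P(x+h)-P(x)$. If $P\in\Poly_j(V)$, then $\partial_hP\in\Poly_{j-1}(V)$, so $\partial_{h_1}\cdots\partial_{h_j}P$ is a constant. We denote this constant by $D^jP(h_1,\dots,h_j)$. It is linear in each $h_r$, and it vanishes when $P\in\Poly_{j-1}(V)$. We have
\begin{equation}\label{eq:phase}
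\|\e(P)\|_{U^j}^{2^j}=\E_{h_1,\dots,h_j}\e\big(D^jP(h_1,\dots,h_j)\big).
\end{equation}
Rescaling $h_1$ shows that this quantity does not change when $P$ is multiplied by a nonzero scalar.

\begin{theorem}[Gowers Inverse Theorem, \cite{BTZ,TZ10}]\label{thm:inverse}
For $1\le j\le p$ and $\delta>0$ there is $c(j,\delta)>0$ such that the following holds for every $V$. If $u:V\to\C$ satisfies $|u|\le1$ and $\|u\|_{U^j}\ge\delta$, then $|\E_x u(x)\e(-P(x))|\ge c(j,\delta)$ for some $P\in\Poly_{j-1}(V)$.
\end{theorem}

\subsection{A Cauchy--Schwarz Inequality}

\begin{lemma}\label{lem:cs}
Let $j\ge1$, let $\alpha_1,\dots,\alpha_j:V\to\Omega$ be linear maps, and let $F,G_1,\dots,G_j:\Omega\to\C$. Suppose that $|G_r|\le1$ and $G_r(y+\alpha_rh)=G_r(y)$ for all $r,y,h$. Then
\[
\Big|\E_{y\in\Omega}F(y)G_1(y)\cdots G_j(y)\Big|^{2^j}\le
\E_{y\in\Omega}\ \E_{h_1,\dots,h_j\in V}\Delta_{\alpha_1h_1}\cdots\Delta_{\alpha_jh_j}F(y).
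\]
\end{lemma}

\begin{proof}
Put $H=FG_1\cdots G_{j-1}$. By the invariance of $G_j$ and the Cauchy--Schwarz inequality,
\[
\Big|\E_yH(y)G_j(y)\Big|^2=\Big|\E_yG_j(y)\E_hH(y+\alpha_jh)\Big|^2
\le\E_y\Big|\E_hH(y+\alpha_jh)\Big|^2=\E_h\E_y\Delta_{\alpha_jh}H(y).
\]
This proves the case $j=1$. For $j>1$, convexity bounds the $2^{j-1}$th power of the last expression by $\E_h|\E_y\Delta_{\alpha_jh}H(y)|^{2^{j-1}}$. For each $h$, apply the induction hypothesis to $\Delta_{\alpha_jh}F$ and the functions $\Delta_{\alpha_jh}G_r$ with $r<j$, which have the same bound and invariance as the $G_r$.
\end{proof}

\begin{corollary}\label{cor:gvn}
Let $a_1,\dots,a_m$ be the forms of a constraint of complexity at most $d$, and let $u_1,\dots,u_m:V\to[-1,1]$. Then for each $j$,
\[
\Big|\E_{x\in V^\ell}u_1(a_1(x))\cdots u_m(a_m(x))\Big|\le\|u_j\|_{U^{d+1}}.
\]
\end{corollary}

\begin{proof}
Split the forms other than $a_j$ into $d+1$ classes that do not span $a_j$. Choose $\gamma_r\in\F^\ell$ at which $a_j$ equals $1$ and all forms of the $r$th class vanish. Apply Lemma \ref{lem:cs} with $\Omega=V^\ell$, $\alpha_rh=(\gamma_{r,1}h,\dots,\gamma_{r,\ell}h)$ and $F=u_j\circ a_j$, letting $G_r$ be the product of the factors from the $r$th class. Since $a_j(\alpha_rh)=h$ and $a_j(x)$ is uniform in $V$, the right side of the lemma is $\|u_j\|_{U^{d+1}}^{2^{d+1}}$.
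\end{proof}

\subsection{Sequences of Functions}

Fix a sequence of spaces $V_1,V_2,\dots$ and a nonprincipal ultrafilter on the positive integers. All limits in $t$ are taken along this ultrafilter. Thus every bounded sequence of numbers has a limit, which is the ordinary limit when that exists.

For uniformly bounded sequences $u=(u_t)$ and $v=(v_t)$ of functions $V_t\to\C$, define
\[
\langle u,v\rangle=\lim_t\E_{x\in V_t}u_t(x)\overline{v_t(x)},\qquad
\|u\|_2=\langle u,u\rangle^{1/2},\qquad \|u\|_{U^j}=\lim_t\|u_t\|_{U^j}.
\]
The form $\langle\cdot,\cdot\rangle$ is Hermitian and positive semidefinite, so the inequalities of Cauchy--Schwarz and Bessel hold for it.

Let $\calp_j$ be the $\F$-vector space of all sequences $P=(P_t)$ with $P_t\in\Poly_j(V_t)$, and write $\e(P)=(\e(P_t))$. Applying Theorem \ref{thm:inverse} to each $u_t$ with $\|u_t\|_{U^j}\ge\delta$ gives, for $j\le d+1$ and $|u_t|\le1$,
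\begin{equation}\label{eq:inverse}
\|u\|_{U^j}>\delta\quad\Longrightarrow\quad|\langle u,\e(P)\rangle|\ge c(j,\delta)\ \text{ for some }P\in\calp_{j-1}.
\end{equation}

\section{The Decomposition Theorem}

\subsection{A Maximal Family of Polynomials}\label{subsec:family}

Call $P\in\calp_j$ \emph{$j$-uniform} if $\|\e(P)\|_{U^j}=0$. For each $j\in[d]$, use Zorn's lemma to choose a set $\calr_j\subseteq\calp_j$ that is maximal subject to the following condition:
\begin{center}
every nontrivial linear combination of finitely many members of $\calr_j$ is $j$-uniform.
\end{center}
By \eqref{eq:phase}, no member of $\calp_{j-1}$ is $j$-uniform, so the sets $\calr_j$ are disjoint. Let $\calr$ be their union, and write $\deg P=j$ for $P\in\calr_j$. Let $W$ be the space of finite linear combinations $w=\sum_{P\in\calr}w_PP$ with $w_P\in\F$.

We first show that on a random affine subspace, the members of $\calr$ look like independent random polynomials.

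\begin{lemma}[Equidistribution]\label{lem:equi}
Fix a space $U$ and a finite set $J\subseteq\calr$, and let $T:U\to V_t$ be a uniformly random affine map. The distribution of $(P_t\circ T)_{P\in J}$ tends to the uniform distribution on $\prod_{P\in J}\Poly_{\deg P}(U)$.
\end{lemma}

\begin{proof}
It suffices to show that every nontrivial Fourier coefficient of this distribution tends to $0$. Such a coefficient has the form $\E_T\e(\Phi(T))$, where
\[
\Phi(T)=\sum_{P\in J}\lambda_P(P_t\circ T)
\]
and the $\lambda_P:\Poly_{\deg P}(U)\to\F$ are linear functionals, not all zero. Discard the $P$ with $\lambda_P=0$, and let $j$ be the largest degree that remains.

Products of $j$ affine functions (constants allowed) span $\Poly_j(U)$. So there are affine $L_1,\dots,L_j:U\to\F$ such that the combination
\[
Q=\sum_{P\in J:\ \deg P=j}\lambda_P(L_1\cdots L_j)\,P
\]
is nontrivial. Hence $Q$ is $j$-uniform.

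Let $\Omega$ be the space of affine maps $U\to V_t$, and for $h\in V_t$ let $\alpha_rh\in\Omega$ be the map $z\mapsto L_r(z)h$. Adding $\alpha_rh$ to $T$ moves the point $Tz$ by $L_r(z)h$. The derivative of $T\mapsto P_t(Tz)$ in the directions $\alpha_1h_1,\dots,\alpha_jh_j$ is therefore
\[
D^jP_t\big(L_1(z)h_1,\dots,L_j(z)h_j\big)=L_1(z)\cdots L_j(z)\,D^jP_t(h_1,\dots,h_j),
\]
which is $0$ if $\deg P<j$. Applying $\lambda_P$ to this function of $z$ and summing over $P$, we get
\[
\partial_{\alpha_1h_1}\cdots\partial_{\alpha_jh_j}\Phi=D^jQ_t(h_1,\dots,h_j).
\]
Now Lemma \ref{lem:cs}, with $F=\e(\Phi)$ and all $G_r=1$, and \eqref{eq:phase} give $|\E_T\e(\Phi(T))|\le\|\e(Q_t)\|_{U^j}$. The right side tends to $0$.
\end{proof}

Taking $U=\{0\}$, we see that for uniform $x\in V_t$ the tuple $(P_t(x))_{P\in J}$ is uniform on $\F^J$ in the limit. It follows that \emph{the phases $\e(w)$, $w\in W$, are orthonormal}. Maximality shows that there are enough of them.

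\begin{lemma}[Spanning]\label{lem:span}
For every $P\in\calp_d$ and $\eta>0$ there is a finite complex linear combination $v$ of the phases $\e(w)$, $w\in W$, with $\|\e(P)-v\|_2\le\eta$.
\end{lemma}

\begin{proof}
Let $\cals$ be the set of bounded sequences that can be approximated in this way for every $\eta$. It is a complex vector space, closed under limits in $\|\cdot\|_2$ and under multiplication by each $\e(w)$. We show by induction on $j\le d$ that $\e(P)\in\cals$ for all $P\in\calp_j$. For $j=0$ the $P_t$ are constants, and $\e(P)$ is at distance $0$ from the constant $\lim_t\e(P_t)$.

Let $j\ge1$. We may assume $P\notin\calr_j$. By maximality, some combination of $P$ and members of $\calr_j$, with a nonzero coefficient on $P$, is not $j$-uniform. After rescaling, we have $P=w+Q$, where $w\in W$ and $Q\in\calp_j$ is not $j$-uniform. It suffices to show that $\e(Q)\in\cals$.

By \eqref{eq:inverse} there is $Q'\in\calp_{j-1}$ such that, with $H=Q-Q'$, the numbers $\beta_t=\E_x\e(-H_t(x))$ have a limit $\beta\ne0$. For every $x\in V_t$,
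\[
\beta_t\,\e(Q_t(x))=\E_{h\in V_t}\e\big(Q_t(x)-H_t(x+h)\big)=\E_{h\in V_t}\e\big(Q'_t(x)-\partial_hH_t(x)\big),
\]
and each polynomial $Q'_t-\partial_hH_t$ has degree at most $j-1$. Replace the last expectation by an average over $M$ independent random values of $h$. At each $x$ the expected squared error is at most $1/M$. So for each $t$, some choice of the $M$ values has $L^2$ error at most $M^{-1/2}$.

Thus $\beta\,\e(Q)$ is within $M^{-1/2}$ of an average of phases of $M$ members of $\calp_{j-1}$. This average lies in $\cals$ by induction. As $M$ is arbitrary and $\beta\neq0$, we conclude that $\e(Q)\in\cals$.
\end{proof}

\subsection{The Limit Function}\label{subsec:limit}

Now let $f_t:V_t\to[R]$ be any functions, and let $f^{(i)}$ be the sequence of indicator functions of the sets $f_t^{-1}(i)$. For $w\in W$ put $\hat f^{(i)}(w)=\langle f^{(i)},\e(w)\rangle$. By Bessel's inequality, $\sum_w|\hat f^{(i)}(w)|^2\le1$. So there is a finite or countable set $I\subseteq\calr$ whose span contains every $w$ at which some $\hat f^{(i)}$ is nonzero. Write $I$ as a union of finite sets $I_1\subseteq I_2\subseteq\cdots$, and let $W_k$ be the span of $I_k$.

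Let $X=\F^I$, with the uniform product measure, and let $X_k=\F^{I_k}$. The \emph{$k$-cell} $c\in X_k$ is the set of points of $X$ whose coordinates in $I_k$ are given by $c$. We regard functions on $X_k$ as functions on $X$ that are constant on $k$-cells. Finally, define
\[
\calb^k_t:V_t\to X_k,\qquad \calb^k_t(x)=(P_t(x))_{P\in I_k}.
\]

\begin{theorem}[Decomposition]\label{thm:decomp}
There are measurable functions $\phi^{(1)},\dots,\phi^{(R)}:X\to[0,1]$ with sum $1$ whose averages $\phi^{(i)}_k(c)$ over the $k$-cells $c$ satisfy the following for every color $i$.
\begin{itemize}
\item[(a)] $\displaystyle\lim_t\Pr_{x\in V_t}\big[\calb^k_t(x)=c\text{ and }f_t(x)=i\big]=\phi_k^{(i)}(c)/|X_k|$ for all $k$ and $c\in X_k$.
\item[(b)] $\|\phi^{(i)}-\phi_k^{(i)}\|_{L^2(X)}\to0$ as $k\to\infty$.
\item[(c)] $\|f^{(i)}-\phi_k^{(i)}\circ\calb^k\|_{U^{d+1}}\to0$ as $k\to\infty$.
\end{itemize}
\end{theorem}

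\begin{proof}
The characters of $X$ are the functions $\chi_w(\xi)=\e(\sum_Pw_P\xi_P)$, for $w$ in the span of $I$. Define $\phi^{(i)}=\sum_w\hat f^{(i)}(w)\chi_w\in L^2(X)$. Averaging over $k$-cells kills the characters with $w\notin W_k$, so
\[
\phi^{(i)}_k=\sum_{w\in W_k}\hat f^{(i)}(w)\chi_w .
\]
This gives (b). For $w\in W_k$ we have $\e(w)=\chi_w\circ\calb^k$, and therefore
\[
\phi^{(i)}_k(c)=\lim_t\E_{x\in V_t}f^{(i)}_t(x)\sum_{w\in W_k}\chi_w\big(c-\calb^k_t(x)\big).
\]
The inner sum is $|X_k|$ if $\calb^k_t(x)=c$ and is $0$ otherwise, which gives (a).

By (a), the $\phi_k^{(i)}$ are nonnegative. Their sum is $1$, because $\calb^k_t(x)$ is uniform in the limit. By (b), the $\phi^{(i)}$ have both properties almost everywhere, and after a change on a null set they have them everywhere.

For (c), the sequence $u=f^{(i)}-\phi_k^{(i)}\circ\calb^k$ takes values in $[-1,1]$. By orthonormality, $\langle u,\e(w)\rangle$ equals $0$ for $w\in W_k$ and $\hat f^{(i)}(w)$ for all other $w\in W$. So by Cauchy--Schwarz and Parseval, every finite combination $v$ of the phases $\e(w)$ satisfies
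\[
|\langle u,v\rangle|\le\|\phi^{(i)}-\phi_k^{(i)}\|_{L^2(X)}\,\|v\|_2 .
\]
Lemma \ref{lem:span} then gives $|\langle u,\e(P)\rangle|\le\|\phi^{(i)}-\phi_k^{(i)}\|_{L^2(X)}$ for every $P\in\calp_d$. Given $\delta>0$, this bound is less than $c(d+1,\delta)$ for all large $k$, and then $\|u\|_{U^{d+1}}\le\delta$ by \eqref{eq:inverse}.
\end{proof}

\section{Counting and Testability}\label{sec:count}

\subsection{Counting Patterns in the Limit}

Call $b:U\to X$ a \emph{polynomial map} if for each $P\in I$, its coordinate $b_P$ lies in $\Poly_{\deg P}(U)$. In a \emph{random} polynomial map the coordinates are chosen uniformly and independently. A uniformly random polynomial takes a uniform value at any given point. Hence for each $z\in U$ the point $b(z)$ is uniform in $X$. Moreover, if we condition on the polynomials $b_P$ with $P\in I_k$, then $b(z)$ is uniform in the $k$-cell that they determine.

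Given a constraint $(A,\sigma)$ with $m$ forms in $\ell$ variables, put $U=\F^{\ell-1}$ and $z_j=(c_{j,2},\dots,c_{j,\ell})\in U$. Tuples $x\in V^\ell$ correspond bijectively to affine maps $T:U\to V$, where $x_1$ is the constant term and $x_2,\dots,x_\ell$ are the columns of the linear part. Under this correspondence $a_j(x)=Tz_j$.

\begin{lemma}[Counting]\label{lem:count}
If $(A,\sigma)$ has complexity at most $d$ and $b:U\to X$ is a random polynomial map, then
\[
\lim_t\tau_{A,\sigma}(f_t)=\E_b\prod_{j=1}^m\phi^{(\sigma_j)}(b(z_j)).
\]
\end{lemma}

\begin{proof}
For each $k$, Lemma \ref{lem:equi} gives
\[
\lim_t\E_T\prod_{j=1}^m\phi_k^{(\sigma_j)}\big(\calb^k_t(Tz_j)\big)=\E_b\prod_{j=1}^m\phi_k^{(\sigma_j)}(b(z_j)).
\]
On both sides we replace the factors one at a time. By Corollary \ref{cor:gvn}, the left side differs from $\lim_t\tau_{A,\sigma}(f_t)$ by at most $m\max_i\|f^{(i)}-\phi_k^{(i)}\circ\calb^k\|_{U^{d+1}}$. Since each $b(z_j)$ is uniform, the right side differs from the claimed value by at most $m\max_i\|\phi^{(i)}-\phi_k^{(i)}\|_{L^2(X)}$. Both errors tend to $0$ as $k\to\infty$, by Theorem \ref{thm:decomp}.
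\end{proof}

\subsection{Density Points}

Let $S_i=\{\xi\in X:\phi^{(i)}(\xi)>0\}$. Let $S_i^*$ be its set of \emph{density points}: those $\xi\in X$ for which the relative measure of $S_i$ in the $k$-cell of $\xi$ tends to $1$ as $k\to\infty$. By the martingale convergence theorem applied to the indicator of $S_i$, the sets $S_i$ and $S_i^*$ differ by a null set. The $S_i$ cover $X$, so the $S_i^*$ cover almost all of $X$.

\begin{lemma}\label{lem:density}
Let $b^0:V\to X$ be a polynomial map, and let $g:V\to[R]$ satisfy $b^0(x)\in S^*_{g(x)}$ for all $x\in V$. If $g$ induces a constraint $(A,\sigma)$ of complexity at most $d$, then $\lim_t\tau_{A,\sigma}(f_t)>0$.
\end{lemma}

\begin{proof}
Take an affine map $T:U\to V$, not necessarily injective, with $g(Tz_j)=\sigma_j$ for all $j$. Then $b^1=b^0\circ T$ is a polynomial map on $U$, and $b^1(z_j)\in S^*_{\sigma_j}$. Choose $k$ so large that for every $j$, the set $S_{\sigma_j}$ has relative measure greater than $1-1/m$ in the $k$-cell of $b^1(z_j)$.

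With positive probability, a random polynomial map $b:U\to X$ satisfies $b_P=b^1_P$ for all $P\in I_k$. Conditioned on this event, each $b(z_j)$ is uniform in the $k$-cell of $b^1(z_j)$. By the union bound, with positive probability $b(z_j)\in S_{\sigma_j}$ for all $j$. So the expectation in Lemma \ref{lem:count} is positive.
\end{proof}

\subsection{The Proof of Testability}

\begin{proof}[Proof of Theorem \ref{thm:removal}]
Suppose that no $N$ works. Then for each $t$ there is a function $f_t:V_t\to[R]$ that is $\eps$-far from being $\cala$-free, in which each of the first $t$ constraints has density less than $1/t$. Hence
\begin{equation}\label{eq:zero}
\lim_t\tau_{A,\sigma}(f_t)=0\qquad\text{for every }(A,\sigma)\in\cala .
\end{equation}
Apply Theorem \ref{thm:decomp} to this sequence, and fix $k$ with $\sum_i\|\phi^{(i)}-\phi^{(i)}_k\|_{L^2(X)}<\eps$. Write the points of $X$ as $(c,s)$, with $c\in X_k$ and $s\in\F^{I\setminus I_k}$.

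Choose $x\in V_t$ and $s$ uniformly and independently. Using Theorem \ref{thm:decomp}(a), and then the fact that $\phi^{(i)}$ vanishes outside $S_i$, we get
\begin{align*}
\lim_t\Pr_{x,s}\big[(\calb^k_t(x),s)\notin S^*_{f_t(x)}\big]
&=\sum_i\E_{c\in X_k}\phi^{(i)}_k(c)\Pr_s\big[(c,s)\notin S_i^*\big]\\
&=\sum_i\int_{X\setminus S_i}\big(\phi^{(i)}_k-\phi^{(i)}\big)\ <\ \eps .
\end{align*}
Fix an index $t_0$ at which the probability on the left is less than $\eps$. For almost every $s$, all of the finitely many points $(c,s)$ with $c\in X_k$ lie in $\bigcup_iS_i^*$. By averaging, we can therefore fix $s$ so that the map
\[
b^0:V_{t_0}\to X,\qquad b^0(x)=(\calb^k_{t_0}(x),s),
\]
takes all its values in $\bigcup_iS_i^*$, and so that $b^0(x)\notin S^*_{f_{t_0}(x)}$ for less than an $\eps$ fraction of the points $x$. This is a polynomial map, since its coordinate $P$ is $P_{t_0}$ for $P\in I_k$ and is constant otherwise.

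Set $g(x)=f_{t_0}(x)$ if $b^0(x)\in S^*_{f_{t_0}(x)}$. Otherwise let $g(x)$ be any color $i$ with $b^0(x)\in S_i^*$. Then $g$ differs from $f_{t_0}$ on less than an $\eps$ fraction of $V_{t_0}$. By Lemma \ref{lem:density} and \eqref{eq:zero}, $g$ is $\cala$-free. This contradicts the choice of $f_{t_0}$.
\end{proof}

\end{document}
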